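\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathsf X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent$\blacktriangleright$ {\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{alg}{Algorithm}
\numberwithin{equation}{section}

\title{Multilevel approximation of degenerate backward stochastic differential equations at a rate independent of the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

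\begin{abstract}
We study Markovian backward stochastic differential equations (BSDEs) with merely Lipschitz coefficients, a driver that depends on $Z$, and an arbitrarily degenerate forward diffusion. The known complexity bounds for this class have an exponent that grows linearly with the dimension $d$. We remove the dimension from the exponent. For every $d$ and $\delta>0$, a multilevel algorithm evaluates $(Y,Z)$ to root mean square precision $\eps$ with $O(\eps^{-2-\delta})$ calls to the driver and the terminal function, and $O(\eps^{-6-\delta})$ operations in total. The implied constants depend on $d$. The exponent $2$ cannot be lowered uniformly in $d$. The main tool is a substitute for the Bismut--Elworthy--Li weight that needs no ellipticity, bracket condition or differentiability. Its size is controlled by an entropy inequality, and it is sampled by constructing many noise paths with a common endpoint.
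\end{abstract}

\section{Introduction}

Multilevel Monte Carlo \cite{Hein,Giles} computes a linear expectation $\E[\Phi(X_T)]$ of a diffusion to root mean square precision $\eps$ at a cost of order $\eps^{-2}$, up to logarithms. The exponent does not depend on the dimension of $X$ or on the degeneracy of its noise. Becherer and Turkedjiev \cite{BT} carried the multilevel idea over to the BSDE
\begin{equation}\label{bsde}
\begin{aligned}
X_t&=x_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\\
Y_t&=\Phi(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\cdot dW_s,
\end{aligned}
\end{equation}
where $X$ takes values in $\R^d$ and $W$ is a $q$-dimensional Brownian motion. Their regression scheme lowers the exponent of earlier methods, but its complexity is still $\eps^{-4-2d}+\eps^{-8-d}$ up to logarithms. (Their precision parameter is the square of ours.)

This paper shows that the exponent need not grow with $d$. We assume only the Lipschitz conditions under which \eqref{bsde} is usually discretized \cite{Zh04,BoTo}. For every $\delta>0$, our algorithm evaluates $(Y,Z)$ to precision $\eps$ using
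\[
O(\eps^{-2-\delta})\ \text{ evaluations of $f$ and $\Phi$},\qquad O(\eps^{-6-\delta})\ \text{ operations in total};
\]
see Theorem~\ref{main}. In particular, it computes point values of degenerate semilinear parabolic equations with a nonlinearity $f(t,x,u,\sigma^\top\nabla u)$.

The obstacle is the component $Z$. Take a grid of $N$ steps of size $h$, with normalized Brownian increments $\xi_i$ and Euler chain $\X$. Dynamic programming expresses $Z$ through the quantities
\begin{equation}\label{target}
h^{-1/2}\,\E[\xi_i\,G(\X_j)\mid \X_i=x],\qquad i<j.
\end{equation}
The weight $h^{-1/2}\xi_i$ has variance of order $N$. A nested simulation pays this factor at every layer, and the number of layers grows as $\eps\to0$. We cannot differentiate $G$ instead, because $G$ is itself the output of a simulation. For elliptic $X$, the Bismut--Elworthy--Li formula supplies a better weight. No such formula is available for degenerate Lipschitz coefficients.

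We construct a replacement from two observations. The first is that a good weight exists on average over time. In \eqref{target}, one may replace $\xi_i$ by its conditional expectation given the past and $\X_j$. If $\X_j$ is rounded to a grid of mesh $N^{-c}$, it carries only $O(d\log N)$ bits of information. The chain rule for entropy then gives
\[
\sum_{i<j}\E\big|\E[\xi_i\mid \text{noise before $i$, rounded }\X_j]\big|^2=O(d\log N),
\]
so the factor $N$ becomes $\log N$. A direct computation of this weight requires bridges of a degenerate diffusion, and sampling them by rejection costs $N^{cd}$.

The second observation avoids that cost. Under a Lipschitz flow, the leading digits of the state hardly depend on the later digits. Noise paths with a common endpoint can therefore be built one digit at a time, and the costs of the digits add instead of multiplying. We use such paths as the moves of a reversible Markov chain on the noise, and our weight is the average of $h^{-1/2}\xi_i$ along this chain. It is exactly unbiased and costs $N^{2+\eta}$ operations, for any $\eta>0$ and every $d$. Its time-averaged $L^p$ norm is $O(\sqrt{\log N})$ for any fixed $p<2$. This is small enough for a multilevel Picard iteration.

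We now place the result in the literature. The regression schemes \cite{LGW,GT,BT,BM} have exponents that grow linearly in $d$ for fixed regularity. Exponents independent of $d$ were obtained by the multilevel Picard method \cite{EHJK,HJKNW}, on which Section~\ref{sec:mlp} is based. For drivers that do not depend on $Z$, it covers general Lipschitz diffusions \cite{HJKN}. For drivers that do, the results we know of require non-degenerate noise: \cite{HJK} treats the heat equation, and \cite{NNW} treats uniformly elliptic diffusions with $C^3$ coefficients at cost $\eps^{-4-\delta}$. The recent work \cite{BDFJK} treats the heat equation with a smooth nonlinearity that is Lipschitz in the Euclidean norm, at cost $d^2\eps^{-7}$. Derivative formulas for degenerate diffusions are known under structural conditions, see e.g.\ \cite{WZ}. To our knowledge, Theorem~\ref{main} is the first bound with an exponent independent of $d$ for the full Lipschitz class. Unlike the multilevel Picard results just quoted, it makes no claim of polynomial dependence on $d$: our constants grow very rapidly with the dimension.

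Several ingredients come from elsewhere. Conditioning a weight on the endpoint is the minimal variance principle of \cite{FLLL}. The link between the resulting drift and entropy is classical \cite{Fol,AIS}. Building collisions digit by digit adapts Joux's attack on cascaded hash functions \cite{Joux}. Hiding the current path in a list of fresh samples is a device of \cite{Neal,ADH}, and we bound time averages as in \cite{KV}. The new parts are the collision lemma, Lemma~\ref{collide}, and the weights of Theorem~\ref{weights}.

\medskip\noindent{\bf Organization of the paper:} Section~\ref{sec:ass} contains the assumptions, the discrete BSDE and examples. Section~\ref{sec:w} constructs and analyses the weights. Section~\ref{sec:mlp} inserts them into a multilevel scheme. Section~\ref{sec:concl} derives the complexity and compares it with other bounds.

\subsection{Notation and conventions}
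We write $[m]=\{1,\dots,m\}$, $|\cdot|$ for the Euclidean norm and $|\cdot|_\infty$ for the maximum norm. The map $\cT_K$ truncates each coordinate to $[-K,K]$. An interval $I=[i,j)$ of time steps is a set of integers, and $|I|$ is its cardinality. Constants $C$ may depend on $d,q,T$, the constant $L$ below and the auxiliary exponents $p,\eta$, but not on $N$. We always take $N$ larger than such a constant.

An \emph{operation} is an arithmetic operation, a comparison, a rounding, an evaluation of an elementary function or of $b,\sigma,f,\Phi$, or a draw of a uniform or Gaussian number. All cost bounds hold for every realization.

\section{Assumptions}\label{sec:ass}

\subsection{General assumptions}
Throughout, there is a constant $L$ for which the following hold.
\begin{itemize}
\item[$\bf(A_X)$] The functions $b$ and $\sigma$ are $L$-Lipschitz in $x$ and $\frac12$-H\"older in $t$ with constant $L$. Moreover, $|x_0|+|b(0,0)|+|\sigma(0,0)|\le L$.
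\item[$\bf(A_\Phi)$] The function $\Phi$ is $L$-Lipschitz and $|\Phi(0)|\le L$.
\item[$\bf(A_f)$] The driver $f$ is $L$-Lipschitz in $(x,y,z)$ and $\frac12$-H\"older in $t$ with constant $L$. Moreover, $|f(0,0,0,0)|\le L$.
\end{itemize}

Let $h=T/N$ and $t_i=ih$. Put $\xi_i=h^{-1/2}(W_{t_{i+1}}-W_{t_i})$, and let $\zeta_i$ be independent uniform variables on $[-\frac12,\frac12]^d$, independent of $W$. We call $(\xi_i,\zeta_i)$ the \emph{noise} of step $i$, and write $\E_i$ for conditional expectation given $(W_t)_{t\le t_i}$ and $(\zeta_k)_{k<i}$. We use the Euler chain
\begin{equation}\label{euler}
\X_0=x_0,\qquad \X_{i+1}=\X_i+b(t_i,\X_i)h+\sigma(t_i,\X_i)\sqrt h\,\xi_i+\zeta_i/N .
\end{equation}
The last term will serve to merge trajectories that are already very close.

Let $\varphi$ be the random map obtained by running \eqref{euler} over an interval of steps, possibly with one $\zeta_i$ set to zero. The Burkholder and Gronwall inequalities give the standard estimates
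\begin{equation}\label{flow}
\E|\varphi(x)-\varphi(x')|^\gamma\le C_\gamma|x-x'|^\gamma,\qquad \E|\varphi(x)|^\gamma\le C_\gamma(1+|x|^\gamma)\qquad(\gamma\ge2),
\end{equation}
and $\max_i\E|\X_i-X_{t_i}|^2\le Ch$.

We quote two facts about \eqref{bsde} that hold under these assumptions; see \cite[Theorem 3.1]{Zh04} and \cite[Chapter 5]{Zh17}. With $\bar Z_i=h^{-1}\E_i\int_{t_i}^{t_{i+1}}Z_t\,dt$ and a suitable version of $Z$,
\begin{equation}\label{zhang}
|Y_t|+|Z_t|\le C(1+|X_t|),\qquad \sum_{i<N}\E\int_{t_i}^{t_{i+1}}\big(|Y_t-Y_{t_i}|^2+|Z_t-\bar Z_i|^2\big)dt\le Ch .
\end{equation}

\subsection{Consequences for the discrete BSDE}
Put $\Phi^N=\cT_N\Phi$, $f^N=\cT_Nf$ and $\Xi_i=(1,h^{-1/2}\xi_i)$. Define $v_i=(y_i,z_i)$ backwards in $i<N$ by the multi-step equations (cf.\ \cite{GT})
\begin{equation}\label{mdp}
v_i(x)=\E\Big[\Xi_i\Big(\Phi^N(\X_N)+h\sum_{i<j<N}f^N(t_j,\X_j,v_j(\X_j))\Big)\,\Big|\,\X_i=x\Big].
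\end{equation}
For $1<p\le2$ and $1\le\beta\le1/h$, we measure families of random variables by
\[
\|F\|=\Big(h\sum_{i<N}e^{\beta t_i}\E|F_i|^p\Big)^{1/p},\qquad \|V\|_*=\|V\|+\beta^{-1/2}\max_{i<N}\big(\E|V^y_i|^p\big)^{1/p}.
\]
Here $V_i=(V_i^y,V_i^z)$ takes values in $\R\times\R^q$. Sums over time will be sampled with a geometric variable $\kappa\ge1$ of law $\varrho_k=(1-e^{-\beta h/2})e^{-\beta h(k-1)/2}$.

\begin{lemma}\label{volterra}
Let $U_{ij}$, $i<j<N$, be random vectors in $\R\times\R^q$, independent of $\kappa$. Suppose that for some $S\ge1$ and $c_j\ge0$, and all $i,i_0<j$,
\[
\E|U^y_{ij}|^p\le c_j,\qquad h\sum_{i=i_0}^{j-1}\E|U^z_{ij}|^p\le S^p(t_j-t_{i_0})^{1-p/2}c_j .
\]
Then $\hat U_i=(h/\varrho_\kappa)U_{i,i+\kappa}{\bf 1}_{\{i+\kappa<N\}}$ satisfies
\[
\|\hat U\|_*\le CS\beta^{-1/2}\Big(h\sum_{j}e^{\beta t_j}c_j\Big)^{1/p}.
\]
The same bound holds for the family $(h\sum_jU_{ij})_i$.
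\end{lemma}
\noindent{\bf Proof.} Since $h/\varrho_k\le4\beta^{-1}e^{\beta hk/2}$, we have
\[
\E|\hat U_i|^p\le4\beta^{1-p}\,h\sum_{j>i}e^{\beta(t_j-t_i)/2}\,\E|U_{ij}|^p,
\]
and likewise for the $y$-component alone. This bounds the maximum in $\|\cdot\|_*$. Next, write $e^{-\beta t/2}=\int_t^\infty\frac\beta2e^{-\beta s/2}ds$. The hypotheses give
\[
h\sum_{i<j}e^{-\beta(t_j-t_i)/2}\,\E|U_{ij}|^p\le CS^pc_j\int_0^\infty\beta e^{-\beta s/2}s^{1-p/2}ds\le CS^p\beta^{p/2-1}c_j .
\]
Multiply the first display by $he^{\beta t_i}$, sum over $i$ and insert the second. The last assertion follows from Jensen's inequality on averaging over $\kappa$.\qed

\begin{lemma}\label{exact}
If $F$ is a function of $W$ and $\zeta$ in $L^p$, then
\begin{equation}\label{bdg}
h\sum_{i=i_0}^{j-1}\E\big|h^{-1/2}\E_i[\xi_iF]\big|^p\le C(t_j-t_{i_0})^{1-p/2}\,\E|F|^p .
\end{equation}
Hence the operator $(\cA F)_i=\E_i[\Xi_i\,h\sum_{i<j<N}F_j]$ on families of such variables satisfies $\|\cA F\|_*\le C\beta^{-1/2}\|F\|$.
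\end{lemma}
\noindent{\bf Proof.} Conditionally on $\zeta$, write $F=\E[F|\zeta]+\int_0^TH\cdot dW$. The Burkholder and Doob inequalities give $\E(\int_0^T|H|^2dt)^{p/2}\le C\E|F|^p$. Since $h^{-1/2}\E_i[\xi_iF]=h^{-1}\E_i\int_{t_i}^{t_{i+1}}H_t\,dt$, \eqref{bdg} follows from the Jensen and H\"older inequalities. Now apply Lemma~\ref{volterra} to $U_{ij}=\E_i[\Xi_iF_j]$.\qed

\begin{proposition}\label{consist}
We have
\[
\max_{i<N}\E|y_i(\X_i)-Y_{t_i}|^2+h\sum_{i<N}\E|z_i(\X_i)-\bar Z_i|^2\le Ch .
\]
\end{proposition}
\noindent{\bf Proof.} Put $V_i=(Y_{t_i},\bar Z_i)$ and $\bar f_j=h^{-1}\int_{t_j}^{t_{j+1}}f(t,X_t,Y_t,Z_t)dt$. By \eqref{bsde}, $V_i=\E_i[\Xi_i(\Phi(X_T)+h\sum_{j\ge i}\bar f_j)]$. Therefore
\[
v_i(\X_i)-V_i=\E_i\big[\Xi_i(\Phi^N(\X_N)-\Phi(X_T))\big]-h\,\E_i[\Xi_i\bar f_i]+(\cA\Delta)_i ,
\]
where $\Delta_j=f^N(t_j,\X_j,v_j(\X_j))-\bar f_j$. Take $p=2$, and recall that $|s-\cT_Ns|\le s^2/N$ for real $s$. By \eqref{zhang}, \eqref{bdg} and the strong error of the Euler chain, the first two terms have $\|\cdot\|_*$-norm at most $Ce^{\beta T/2}\sqrt h$, and
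\[
\|\Delta\|\le C\|v(\X)-V\|+Ce^{\beta T/2}\sqrt h .
\]
Choose $\beta$ to be a large constant and absorb the term $\|v(\X)-V\|$ using Lemma~\ref{exact}.\qed

\subsection{Examples satisfying the general assumptions}
The assumptions allow $q<d$, state variables that are time integrals of others, and volatilities that vanish on arbitrary closed sets. The drivers include the Hamiltonians of drift control problems with bounded controls acting through $\sigma$, and the good-deal driver, a multiple of $|z^{(2)}|$, considered in \cite{BT}.

A simple example shows what kind of weight estimate is possible. Let $d=q=1$, $b=0$ and $\sigma(t)=(T/2-t)^+$, and take $t<T/2\le s$. The weight of least variance that represents $\sigma(t)\partial_x\E[G(X_s)|X_t=x]$ for all bounded $G$ has variance $3/(T/2-t)$. This is not bounded by any function of $s-t$, and it is not integrable in $t$. We therefore work with averages over $t$ and with moments of order $p<2$.

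\section{Monte Carlo weights without ellipticity}\label{sec:w}

Fix $p\in(1,2)$ and $\eta\in(0,1)$, and put $\lambda=\eta/5$. Define the constants
\[
J=\lceil24d/\lambda\rceil,\qquad R=\lceil24J^2/\lambda\rceil,\qquad m=\big\lceil(2R^J)^{1/(1-p/2)}\big\rceil .
\]
From now on $N$ is a power of $m$. The remaining parameters grow like small powers of $N$:
\[
Q=\lceil N^{\lambda/(2d)}\rceil,\quad D=\lceil N^{\lambda/(2J^2)}\rceil,\quad \Lambda=D^{2J},\quad K=N^{\lambda/(4dJ(m+1))},\quad K'=(2K)^{m+1}.
\]
With the set of digits $\D=\{-Q^2,\dots,Q^2\}^d$, they satisfy
\begin{equation}\label{par}
|\D|+\Lambda^J+(2K'+1)^{2dJ}\le CN^\lambda,\qquad \max(Q^{-J},D^{-R})\le N^{-12},\qquad 2K'\le Q\le N .
\end{equation}
We also fix $K_0=C\sqrt{\log N}$ such that $\E[(1+|\xi_0|^2){\bf 1}_{\{|\xi_0|>K_0\}}]\le N^{-12}$.

\subsection{Preliminaries}
A \emph{state} is a vector $a\in\D^J$. It encodes $J$ points $[a]_l=\sum_{k\le l}a_kQ^{-k}$, $l\in[J]$, of increasing resolution. We say that $a$ is \emph{close} to $x\in\R^d$ if $|[a]_l-x|_\infty\le K'Q^{-l}$ for all $l$. At most $(2K'+1)^{dJ}$ states are close to a given point.

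For $\varphi:\R^d\to\R^d$, define $a'=\tau_\varphi(a)$ as follows. For $l=1,\dots,J$ in turn, choose $a_l'\in\D$ to minimize $|[a']_l-\varphi([a]_l)|$, breaking ties by a fixed rule. The map $\tau_\varphi$ is \emph{triangular}: for each $l$, the first $l$ digits of $a'$ depend only on the first $l$ digits of $a$.

A \emph{segment} $\omega$ is the noise of an interval of steps, possibly with its last $\zeta_i$ set to zero. Let $\varphi_\omega$ be its flow, and put $\tau_\omega=\tau_{\varphi_\omega}$. Call $\omega$ \emph{regular} if all its Gaussian increments satisfy $|\xi_i|\le K_0$, if $|\varphi_\omega(0)|_\infty\le K$, and if
\[
|\varphi_\omega(x)-\varphi_\omega(x')|_\infty\le K\max(|x-x'|_\infty,Q^{-J})\qquad\text{for }x,x'\in[-N,N]^d .
\]

\begin{lemma}\label{track}
(i) A random segment is regular with probability at least $1-CN^{-11}$.

(ii) Let $|\bar x_0|_\infty\le K$, and let $a^{(0)}$ be the value of $\tau_\varphi$ for the constant map $\varphi\equiv\bar x_0$. Put $\bar x_s=\varphi_{\omega_s}(\bar x_{s-1})$ and $a^{(s)}=\tau_{\omega_s}(a^{(s-1)})$. If $\omega_1,\dots,\omega_m$ are regular, then $a^{(s)}$ is close to $\bar x_s$ for every $s\le m$.
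\end{lemma}
\noindent{\bf Proof.} (i) The map $\varphi_\omega$ is Lipschitz, so \eqref{flow} and Fatou's lemma give $\E\int_{[-N,N]^d}|\nabla\varphi_\omega|^\gamma\le C_\gamma N^d$. Take $\gamma>d$. By the Markov and Morrey inequalities, outside an event of probability $C_\gamma N^{-11}$,
\[
|\varphi_\omega(x)-\varphi_\omega(x')|_\infty\le C_\gamma N^{(d+11)/\gamma}|x-x'|_\infty^{1-d/\gamma}\qquad\text{on }[-N,N]^d .
\]
Moreover $t^{1-d/\gamma}\le Q^{Jd/\gamma}\max(t,Q^{-J})$. This gives the Lipschitz condition once $\gamma$ is a large enough constant. The other two conditions follow from \eqref{flow} and the choice of $K_0$.

(ii) We show by induction on $s$, and for each $s$ on $l$, that
\[
|\bar x_s|_\infty\le(2K)^{s+1},\qquad |[a^{(s)}]_l-\bar x_s|_\infty\le(2K)^sQ^{-l}.
\]
All points involved then lie in $[-N,N]^d$, and the first bound follows from regularity. For $s\ge1$, the point $z=\varphi_{\omega_s}([a^{(s-1)}]_l)$ is within $K(2K)^{s-1}Q^{-l}$ of $\bar x_s$; for $s=0$, take $z=\bar x_0$. Thus $z$ is within $2K'Q^{1-l}\le Q^{2-l}$ of $[a^{(s)}]_{l-1}$, where $[a]_0=0$. The range of the $l$-th digit is therefore large enough, and rounding $z$ adds at most $Q^{-l}/2$.\qed

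\medskip
We next describe how to find different inputs with the same end state. Suppose that each \emph{position} $s\in[m]$ carries $\Lambda$ triangular maps of $\D^J$, indexed by \emph{letters} in $[\Lambda]$. A \emph{word} on an interval $P\subset[m]$ assigns a letter to each position of $P$. It acts on a state by applying the corresponding maps in order. A \emph{continuation} at $r\in P$ is a pair $(a,w)$, where $a$ is a state and $w$ is a word on the positions of $P$ after $r$. Its \emph{end state} is the image of $a$ under $w$. Given a start state, each word on $P$ has a continuation at $r$, namely the state after position $r$ together with the remaining letters.

\begin{definition}[Plans]\label{plan}
A \emph{plan} $\pi$ on $P$ has a \emph{leader} $r\in P$ and defines an equivalence relation $\sim_\pi$ on continuations at $r$. Given a start state, the \emph{$\pi$-class} of a word $u$ on $P$ consists of the words that agree with $u$ before $r$ and whose continuation at $r$ is equivalent to that of $u$. Plans are defined recursively.

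A plan of depth $0$ is a choice of leader, and $(a,w)\sim_\pi(a',w')$ means $w=w'$.

A plan of depth $l\ge1$ consists of a split of $P$ into consecutive intervals $P_1,\dots,P_R$, plans $\pi_k$ of depth $l-1$ on $P_k$, and an index $g\in[R]$. Its leader is that of $\pi_g$. Given a continuation $(a,w)$, write $w=(w^g,\dots,w^R)$ according to the split, and define:
\begin{itemize}
\item for $k>g$, the $\pi_k$-class $C_k$ of $w^k$, for the start state reached from $a$ by $w^g,\dots,w^{k-1}$;
\item the $l$-th digit $c$ of the end state;
\item the \emph{completions}, which are the elements of $C_{g+1}\times\dots\times C_R$ that give the same digit $c$ when put in place of $(w^{g+1},\dots,w^R)$;
\item the \emph{rank}, which is the place of $(w^{g+1},\dots,w^R)$ among the completions in lexicographic order.
\end{itemize}
Then $(a,w)\sim_\pi(a',w')$ means that $(a,w^g)\sim_{\pi_g}(a',w'^g)$ and that both continuations have the same sets $C_k$, the same digit $c$ and the same rank.
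\end{definition}

\noindent{\bf Intuition for Definition \ref{plan}.} A change at the leader is repaired by the later positions. Moving within the classes $C_k$ leaves the first $l-1$ digits intact, so this freedom can be spent on the $l$-th digit. The rank makes the repair unique. The number of plans of depth at most $J$ is a constant.

\begin{lemma}[Collisions]\label{collide}
For plans of depth $l\le J$ on an interval $P$, the following hold.
\begin{enumerate}
\item[(i)] The relation $\sim_\pi$ involves only the maps after the leader and the first $l$ digits of the two states. Equivalent continuations have end states with the same first $l$ digits.
\item[(ii)] Given $(a,w)$ and $a'$, at most one $w'$ satisfies $(a',w')\sim_\pi(a,w)$. It can be found, or shown not to exist, with $C|\D|\Lambda^l$ operations and evaluations of the maps.
\item[(iii)] Fix a start state and a set $S\subset P$ of $R^l$ positions. For all but a fraction $C|\D|D^{-R}$ of the words $u$ on $P$, there is a plan with leader in $S$ for which the class of $u$ has at least $\Lambda D^{-l}$ elements.
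\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} For $l=0$ all classes have $\Lambda$ elements and the claims are clear. Let $l\ge1$. By the induction hypothesis, the $\pi_k$-classes depend only on the first $l-1$ digits of the start state. Each has at most $\Lambda$ words, and all its words lead to the same first $l-1$ digits.

(i) The first assertion follows from this and triangularity. Equivalent continuations agree in the first $l-1$ digits after $P_g$, and hence after each later $P_k$. Their $l$-th end digits agree by definition.

(ii) The word $w'^g$ is unique if it exists. The rest of $w'$ must be the element of the prescribed rank among those of $C_{g+1}\times\dots\times C_R$ that give the digit $c$ when they follow $(a',w'^g)$. If this element exists, it does give an equivalent continuation.

Finding $w'^g$ and listing the sets $C_k$ takes at most $R\Lambda$ searches of depth $l-1$. On $C_{g+1}\times\dots\times C_R$, the first $l-1$ digits at the ends of the intervals $P_k$ are fixed. So a backward recursion over $k$ counts the completions from each of the $|\D|$ values of the $l$-th digit, at cost $C|\D|\Lambda$. These counts give the rank of a completion and the completion of a given rank. The costs therefore satisfy $T_l\le R\Lambda T_{l-1}+C|\D|\Lambda$.

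(iii) Split $P$ into $R$ intervals, each containing $R^{l-1}$ points of $S$, and write $u=(u^1,\dots,u^R)$. The state before $P_k$ does not depend on $u^k$. By induction, for all but a fraction $C|\D|D^{-R}$ of the words, there are plans $\pi_1,\dots,\pi_R$ with leaders in $S$ such that the class $C_k$ of $u^k$ has $|C_k|\ge\Lambda D^{1-l}$ for every $k$.

Now fix any tuple $(\pi_1,\dots,\pi_R)$. The products $C_1\times\dots\times C_R$ partition the words. Fix one product and a digit $c$. For a word $u$ in the product with $l$-th end digit $c$, and for $v\in C_g$, let $n_g(v)$ be the number of ways to extend $(u^1,\dots,u^{g-1},v)$ within the product so that the $l$-th end digit is $c$. Call $u$ \emph{exceptional at $g$} if
\[
\#\{v\in C_g:\ n_g(v)\ge n_g(u^g)\}<|C_g|/D .
\]
Given $c$ and $u^1,\dots,u^{g-1}$, fewer than $|C_g|/D$ values of $u^g$ are exceptional. To see this, apply the displayed inequality to an exceptional value with the smallest $n_g$. Hence the words that are exceptional at every $g$ make up at most a fraction $|\D|D^{-R}$ of the product. Discard these words, for each of the boundedly many tuples.

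A remaining word is, for its own tuple $(\pi_1,\dots,\pi_R)$, not exceptional at some $g$. Its rank under the plan $(\pi_1,\dots,\pi_R;g)$ is at most $n_g(u^g)$. So its class contains a word for each $v\in C_g$ with $n_g(v)\ge n_g(u^g)$. There are at least $|C_g|/D\ge\Lambda D^{-l}$ of these.\qed

\subsection{Fully implementable algorithm}
The \emph{tree intervals} are the intervals $[km^l,(k+1)m^l)\subset[0,N)$. A tree interval $I=[e_0,e)$ with $|I|\ge m$ has $m$ children $B_1,\dots,B_m$. Its segments $\omega_1,\dots,\omega_m$ are the noises of the children, except that $\zeta_{e-1}$ is set to zero in $\omega_m$. We call $\zeta_{e-1}$ the \emph{spare}. Thus
\begin{equation}\label{spare}
\X_e=\varphi_{\omega_m}\circ\dots\circ\varphi_{\omega_1}(\X_{e_0})+\zeta_{e-1}/N .
\end{equation}
To \emph{draw a list} for $B_s$, choose $u_s\in[\Lambda]$ uniformly, put $\omega_s$ in place $u_s$, and fill the other $\Lambda-1$ places with independent copies. The lists then have i.i.d.\ entries and are independent of the uniformly distributed word $u$. The maps $\tau_\omega$ of the list entries are the triangular maps of Definition~\ref{plan}. We write $u_{>r}=(u_{r+1},\dots,u_m)$.

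\begin{alg}\label{alg:w}
The input is $0\le i<j\le N$ and $x\in\R^d$. Simulate the noise of $[i,j)$ and the chain started from $\X_i=x$. Then perform the following \emph{move} $n=\lceil N^{1+3\lambda}\rceil$ times.
\begin{enumerate}
\item Choose uniformly a tree interval $I=[e_0,e)$ with $i\in I\subset[0,j)$ and $|I|\ge m$. Let $B_r$ be the child containing $i$. Choose uniformly a plan $\pi$ of depth $J$ on $[m]$, and check that its leader is $r$.
\item Draw lists for $B_{r+1},\dots,B_m$. Let $\omega$ be the part of $\omega_r$ from step $i$ on, and draw an independent copy $\omega'$. Choose uniformly a state $a$ close to $\varphi_\omega(x)$ and a state $a'$ close to $\varphi_{\omega'}(x)$.
\item Find $w'$ with $(a',w')\sim_\pi(a,u_{>r})$. Let $x'$ be the point reached from $x$ by $\omega'$ followed by the list entries named by $w'$. Check that $|x'-\X_e|_\infty\le1/(2N)$.
\item Replace the noise of $[i,e)$ by these segments, with the spare $N(\X_e-x')$.
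\end{enumerate}
If a check fails or a required object does not exist, the move leaves the noise unchanged. Return $\X_j$ and
\[
\alpha=\frac1{n\sqrt h}\sum_{k=1}^n\big(\text{value of $\xi_i$ after the $k$-th move}\big).
\]
\end{alg}

\subsection{Error analysis}

\begin{theorem}\label{weights}
Algorithm~\ref{alg:w} uses at most $CN^{2+\eta}$ operations and does not evaluate $f$ or $\Phi$. Let $G$ be bounded and measurable.
\begin{enumerate}
\item[(i)] For every input, the returned point has the law of $\X_j$ given $\X_i=x$, and
\[
\E[\alpha\,G(\X_j)]=h^{-1/2}\,\E[\xi_iG(\X_j)\mid\X_i=x].
\]
\item[(ii)] Let $\alpha_{ij}$ be the weight obtained from the random input $(i,j,\X_i)$. If $G\ge0$ and $0\le i_0<j\le N$, then
\[
h\sum_{i=i_0}^{j-1}\E\big[|\alpha_{ij}|^pG(\X_j)\big]\le C(\log N)^{p/2}(t_j-t_{i_0})^{1-p/2}\big(\E\,G(\X_j)+N^{-8}\sup G\big).
\]
\end{enumerate}
\end{theorem}

For an elliptic diffusion, the Bismut--Elworthy--Li weight has size $(t_j-t_i)^{-1/2}$. Its $p$-th power sums to a multiple of $(t_j-t_{i_0})^{1-p/2}$. So, after averaging over $i$, arbitrary degeneracy costs only the logarithm in (ii).

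\subsection{Proof of Theorem \ref{weights}}
After proving (i), we show that the moves can resample most children of any tree interval. We then split $\xi_i$ into a part bounded by entropy and a part that the moves average out.

\step{Step 1 (cost, reversibility and unbiasedness).}
One evaluation of a map $\tau_\omega$ takes $CN$ operations. By Lemma~\ref{collide}(ii) and \eqref{par}, a move takes $CN^{1+2\lambda}$ operations. The total is $CN^{2+5\lambda}=CN^{2+\eta}$.

Fix $x$, $I$ and $\pi$, and use $\X_e$ as a coordinate in place of the spare. The pairs $(\omega,a)$ and $(\omega',a')$ are i.i.d., the word $u_{>r}$ is uniform, and these variables and the lists are independent. Given all of them, $\X_e$ has density $N^d$ on the cube of side $1/N$ centred at the point reached from $x$ by $\omega$ and $u_{>r}$.

A successful move exchanges $(\omega,a,u_{>r})$ with $(\omega',a',w')$, and keeps the lists and $\X_e$. By Lemma~\ref{collide}(ii), this exchange is an involution. It preserves the joint law, because the last check ensures that $\X_e$ lies in both cubes. Hence the move is reversible for the law of the noise, and it leaves $\X_j$ unchanged. The pair $(\xi_i,\X_j)$ thus has its original law after every move, which proves (i).

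\step{Step 2 (most children can be resampled).}
From here on, the chain starts from $x_0$ at time $0$. Fix a tree interval $I=[e_0,e)$ with $|I|\ge m$, and draw lists for all its children. Define $\bar x_s$ and $a^{(s)}$ as in Lemma~\ref{track}(ii), with $\bar x_0=\X_{e_0}$. The algorithm does not know these states, but it can guess them.

Let $B=B_r$, let $\mu$ be the law of $\omega_r$, and let $\pi$ be a plan of depth $J$ with leader $r$. Let $A^0$ be the set of segments $\omega$ of $B$ for which some word $w(\omega)$ satisfies
\[
\big(\tau_\omega(a^{(r-1)}),w(\omega)\big)\sim_\pi\big(a^{(r)},u_{>r}\big).
\]
Let $A\subset A^0$ consist of those $\omega$ for which $\omega$, followed by the list entries $w(\omega)$, takes $\bar x_{r-1}$ to within $1/(2N)$ of $\X_e$ in the maximum norm.

Call $\omega$ \emph{admissible} if $\tau_\omega(a^{(r-1)})$ is close to $\varphi_\omega(\bar x_{r-1})$ and its Gaussian increments are bounded by $K_0$. Say that $\pi$ \emph{succeeds} for $B$ if $\mu(A)\ge1/(2\Lambda)$ and $\omega_r$ is admissible. Call $B$ \emph{good} if some plan succeeds for it, and \emph{bad} otherwise. We claim that
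\begin{equation}\label{fewbad}
\mathbb P(I\text{ has at least $R^J$ bad children})\le CN^{-10}.
\end{equation}

We exclude four events, each of probability at most $CN^{-10}$.
\begin{itemize}
\item[(a)] Some list entry is irregular, or $|\X_{e_0}|_\infty>K$. This is covered by Lemma~\ref{track}(i) and \eqref{flow}.
\item[(b)] The spare is within $2K'Q^{-J}N$ of the boundary of its cube. This is covered by \eqref{par}.
\item[(c)] For some set $S$ of $R^J$ positions, no plan with leader in $S$ gives $u$ a class of at least $\Lambda D^{-J}=D^J$ words, for the start state $a^{(0)}$. Condition on the lists and $\X_{e_0}$, and apply Lemma~\ref{collide}(iii) to each of the boundedly many sets $S$.
\item[(d)] For some $(r,\pi)$, we have $\mu(A^0)<1/\Lambda$, yet at least $D^J$ entries of the list for $B_r$ lie in $A^0$. By Lemma~\ref{collide}(i), $A^0$ does not depend on the $\Lambda-1$ fresh entries of that list. So for each $(r,\pi)$ the probability is at most $1/(D^J-1)!$.
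\end{itemize}
By Lemma~\ref{collide}(ii), the size of the class of $u$ is the number of entries of the list for $B_r$ that lie in $A^0$. Outside (c) and (d), all but fewer than $R^J$ positions therefore have a plan with $\mu(A^0)\ge1/\Lambda$.

Suppose also that (a) and (b) do not occur, and let $\omega\in A^0$ be regular. The path through $\omega$ and $w(\omega)$ has the same end state as the actual path, by Lemma~\ref{collide}(i). By Lemma~\ref{track}(ii), their endpoints before the spare differ by at most $2K'Q^{-J}$. So $\omega\in A$, and $\mu(A)\ge1/\Lambda-CN^{-11}\ge1/(2\Lambda)$. Finally, $\omega_r$ is admissible by Lemma~\ref{track}(ii). This proves \eqref{fewbad}.

\step{Step 3 (decomposition of $\xi_i$).}
Fix a tree interval $I_0\subset[0,j)$, and write $G$ for $G(\X_j)$. Draw lists for the children of all tree intervals in $I_0$, independently given the noise. Consider the maximal good tree intervals strictly contained in $I_0$. Let $\chi_{B,\pi}$ be the indicator that $B$ is one of them and that $\pi$ is the first plan, in a fixed order, to succeed for $B$. Let $\chi_i$ be the indicator that none of them contains $i$. Then
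\[
\chi_i+\sum_{B\ni i}\sum_\pi\chi_{B,\pi}=1\qquad(i\in I_0).
\]
Put $\Sigma=\sum_{B,\pi}\chi_{B,\pi}|B|^{1-p/2}+\sum_i\chi_i$, so that $\Sigma\le N$. By \eqref{fewbad}, with probability at least $1-CN^{-9}$ every interval has fewer than $R^J$ bad children. On that event, at most $mR^{J(k-1)}$ intervals of length $|I_0|m^{-k}$ contribute to $\Sigma$. Since $m^{1-p/2}\ge2R^J$, summing over $k$ gives $\Sigma\le m|I_0|^{1-p/2}$. Hence
\begin{equation}\label{sigma}
\E[G\,\Sigma]\le m|I_0|^{1-p/2}\,\E G+CN^{-8}\sup G .
\end{equation}

Now fix $(B,\pi)$, where $B=B_r$ has parent $I=[e_0,e)$, and write $\chi=\chi_{B,\pi}$. Let $\cH$ be the $\sigma$-algebra generated by the noise before $B$ and after $I$, the lists for $B_{r+1},\dots,B_m$, the $\sim_\pi$-equivalence class of $(a^{(r)},u_{>r})$, and $\X_e$. Both $A$ and $G$ are determined by $\cH$.

Given $\cH$, the segment $\omega_r$ has law $\mu(\cdot\,|A)$. Indeed, $u_{>r}$ is uniform, each value of $\omega_r$ admits at most one word in the given equivalence class, and by \eqref{spare} the density of $\X_e$ is a constant times the indicator that defines $A$. The whole noise is a function of $\cH$ and $\omega_r$.

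Put $\psi(\omega)=\E[\chi\mid\cH,\omega_r=\omega]\in[0,1]$ on $A$, and $\psi=0$ elsewhere. We may take $\psi(\omega)=0$ unless $\omega$ is admissible and $\mu(A)\ge1/(2\Lambda)$. For $i\in B$, let $\mu_i$ be $\mu$ conditioned on the actual noise before step $i$. Define
\[
\Psi_i=\int\psi\,d\mu_i,\qquad\theta_i^{B,\pi}=\Psi_i^{-1}\int\xi_i\,\psi\,d\mu_i ,
\]
with $0/0=0$. Note that $|\theta_i^{B,\pi}|\le K_0$. We split $\xi_i=\bar\theta_i+\rho_i$, where
\[
\bar\theta_i=\E\Big[\chi_i\xi_i+\sum_{B\ni i,\,\pi}\chi_{B,\pi}\theta_i^{B,\pi}\Bigm|\text{noise}\Big],\qquad
\rho_i=\sum_{B\ni i,\,\pi}\E\big[\chi_{B,\pi}(\xi_i-\theta_i^{B,\pi})\bigm|\text{noise}\big].
\]

\step{Step 4 (entropy bound for $\bar\theta_i$).}
Fix $(B,\pi)$ and drop the superscripts. Put $\Psi=\int\psi\,d\mu$ and $\bar\chi=\E[\chi|\cH]=\Psi/\mu(A)$. If $\Psi>0$, the probability measure $\tilde\mu=\psi\mu/\Psi$ has relative entropy at most $\log(1/\Psi)\le\log(2\Lambda/\bar\chi)$ with respect to $\mu$. Under $\tilde\mu$, the conditional mean of $\xi_i$ given the earlier steps is $\theta_i$. A law with mean $\theta$ has entropy at least $|\theta|^2/2$ relative to the standard Gaussian. The chain rule for relative entropy therefore gives
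\[
\int\sum_{i\in B}|\theta_i|^2d\tilde\mu\le2\log(2\Lambda/\bar\chi).
\]
If $\bar\chi\ge N^{-10}$, we apply H\"older's inequality to this bound. Otherwise we use $|\theta_i|\le K_0$. In both cases,
\[
\E\Big[\chi\sum_{i\in B}|\theta_i|^p\Bigm|\cH\Big]=\bar\chi\int\sum_{i\in B}|\theta_i|^pd\tilde\mu\le C(\log N)^{p/2}\big(\bar\chi\,|B|^{1-p/2}+N^{-9}\big).
\]
Multiply by the $\cH$-measurable variable $G$, take expectations, and sum over the at most $CN$ pairs $(B,\pi)$. For the remaining terms, $\E[G\chi_i|\xi_i|^p]\le K_0^p\,\E[G\chi_i]+N^{-12}\sup G$. The indicators in the definition of $\bar\theta_i$ are disjoint, so Jensen's inequality and \eqref{sigma} yield
\begin{equation}\label{slow}
\sum_{i\in I_0}\E[G|\bar\theta_i|^p]\le C(\log N)^{p/2}|I_0|^{1-p/2}\big(\E G+N^{-8}\sup G\big).
\end{equation}

\step{Step 5 (the moves average out $\rho_i$).}
Fix $i\in I_0$. By Step 1, the move for $(i,j)$ is reversible for the finite measure $G\,d\mathbb P$ on the noise. For a function $F$ of the noise, let $\cE(F)=\frac12\E[G\,(F-F')^2]$ be its Dirichlet form, where $F'$ is the value of $F$ after one move.

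Fix $B\ni i$ and $\pi$. Given $\cH$, regard $F$ as a function of $\omega\in A$, and put
\[
\Gamma=\iint\psi(\omega)\psi(\omega')\big(F(\omega)-F(\omega')\big)^2\mu_i(d\omega)\,\mu_i(d\omega').
\]
By the definition of $\theta_i$ and the Cauchy--Schwarz inequality,
\[
\Big|\int\psi\,(\xi_i-\theta_i)F\,d\mu_i\Big|=\frac1{\Psi_i}\Big|\iint\psi(\omega)\psi(\omega')\,\xi_i(\omega)\big(F(\omega)-F(\omega')\big)\,d\mu_i\,d\mu_i\Big|\le K_0\Gamma^{1/2}.
\]
Given $\cH$ and the noise before step $i$, the law of $\omega_r$ is $\mu_i(\cdot\,|A)$. Moreover, $\E[1/\mu_i(A)\mid\cH]\le1/\mu(A)$, and $\Gamma=0$ unless $\mu(A)\ge1/(2\Lambda)$. A second use of Cauchy--Schwarz gives
\begin{equation}\label{cs}
\big|\E[G\chi(\xi_i-\theta_i)F]\big|\le K_0\,\E\Big[\frac{G\,\Gamma^{1/2}}{\mu_i(A)}\Big]\le K_0(2\Lambda\,\E G)^{1/2}\,\E\Big[\frac{G\,\Gamma}{\mu_i(A)}\Big]^{1/2}.
\end{equation}

We compare the last factor with $\cE(F)$. The move selects the parent of $B$ and the plan $\pi$ with probability at least $1/(C\log N)$. It draws its lists as in Step 2. Its fresh piece, appended to the steps of $\omega_r$ before $i$, forms a segment $\omega'$ of law $\mu_i$. Suppose that $\psi(\omega_r)\psi(\omega')>0$. Then both segments are admissible, so by \eqref{par} the move guesses $a=a^{(r)}$ and $a'=\tau_{\omega'}(a^{(r-1)})$ with probability at least $N^{-\lambda}/C$. Since $\omega'\in A$, it then jumps to the noise determined by $\cH$ and $\omega'$. Consequently,
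\[
\E\Big[\frac{G\,\Gamma}{\mu_i(A)}\Big]=\E\Big[G\,\psi(\omega_r)\int\psi(\omega')\big(F(\omega_r)-F(\omega')\big)^2\mu_i(d\omega')\Big]\le CN^\lambda\log N\;\cE(F).
\]
Insert this in \eqref{cs} and sum over the at most $C\log N$ pairs $(B,\pi)$ with $i\in B$. We obtain
\begin{equation}\label{hminus}
\big|\E[G\rho_iF]\big|^2\le CN^{3\lambda}\,\E G\;\cE(F)\qquad\text{for all }F\in L^2(G\,d\mathbb P).
\end{equation}

Let $\nu$ be the spectral measure on $[-1,1]$ of a coordinate of $\rho_i$ for the transition operator of the move. Then \eqref{hminus} says that $\int(1-s)^{-1}\nu(ds)\le CN^{3\lambda}\E G$. For $s\in[-1,1)$ we have $n^{-2}\sum_{k,k'\le n}s^{|k-k'|}\le2/(n(1-s))$. So the average $\langle\rho_i\rangle$ of $\rho_i$ over the $n$ moves satisfies $\E[G|\langle\rho_i\rangle|^2]\le CN^{-1}\E G$. By H\"older's inequality and $|I_0|\le N$,
\begin{equation}\label{fast}
\sum_{i\in I_0}\E[G|\langle\rho_i\rangle|^p]\le C|I_0|N^{-p/2}\,\E G\le C|I_0|^{1-p/2}\,\E G .
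\end{equation}

\medskip\noindent{\bf Concluding the proof.} We have $\sqrt h\,\alpha_{ij}=\langle\bar\theta_i\rangle+\langle\rho_i\rangle$. Stationarity and convexity give $\E[G|\langle\bar\theta_i\rangle|^p]\le\E[G|\bar\theta_i|^p]$. So \eqref{slow} and \eqref{fast} yield
\[
h\sum_{i\in I_0}\E[G|\alpha_{ij}|^p]\le C(\log N)^{p/2}(h|I_0|)^{1-p/2}\big(\E G+N^{-8}\sup G\big).
\]
The interval $[i_0,j)$ is a disjoint union of tree intervals, with at most $2m$ of each length. Summing the resulting geometric series proves (ii).\qed

\section{Completing the multilevel algorithm}\label{sec:mlp}

We insert the weights into a multilevel Picard recursion of the type introduced in \cite{EHJK,HJKNW}. Each level halves the error. Level $k$ calls only levels up to $k-k_0$, and this gap pays for the logarithm in Theorem~\ref{weights}. Fix $\eta\in(0,\frac15)$ and put
\[
p=2-\eta,\qquad\beta=\frac{\eta\log N}T,\qquad k_0=\lceil\tfrac14\log_2\beta\rceil,\qquad\vartheta=\frac{(1+\eta)p}{p-1},\qquad M_k=\lceil2^{\vartheta k}\rceil .
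\]
Let $k_*$ be the least integer with $4^{k_*}\ge N$. Note that $e^{\beta T}=N^\eta$.

\begin{alg}\label{alg:ml}
Set $\hat v^0_i(x)=0$ and $\hat F^{-1}_j(x)=0$. For $l\ge0$, write $\hat F_j^l(x)=f^N(t_j,x,\hat v_j^l(x))$. For $k\ge1$, let $\hat v_i^k(x)$ be the sum of the following averages.
\begin{enumerate}
\item The average of $M_k$ copies of $(1,\alpha)\Phi^N(x')$, where $(x',\alpha)$ is returned by Algorithm~\ref{alg:w} on input $(i,N,x)$.
\item For each $0\le l\le k-k_0$, the average of $M_{k-l}$ copies of
\[
\frac h{\varrho_\kappa}\,(1,\alpha)\big(\hat F_j^l(x')-\hat F_j^{l-1}(x')\big),\qquad j=i+\kappa,
\]
where $(x',\alpha)$ is returned by Algorithm~\ref{alg:w} on input $(i,j,x)$. A copy with $j\ge N$ is zero.
\end{enumerate}
Every copy and every recursive call uses fresh randomness. The output is $(\hat y_i,\hat z_i)(x)=\cT_{N^\eta}\hat v_i^{k_*}(x)$.
\end{alg}

\begin{theorem}\label{mlp}
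For $0\le k\le k_*$,
\[
\|\hat v^k(\X)-v(\X)\|_*\le CN^{\eta/p}\sqrt{\log N}\;2^{-k}.
\]
One evaluation of $\hat v_i^k(x)$ generates at most $4\cdot2^{(\vartheta+\eta)k}$ copies, counting those in all recursive calls.
\end{theorem}
\noindent{\bf Proof.} All functions inside norms are evaluated along $\X$. Put $e_k=\|\hat v^k-v\|_*$, $F_j=f^N(t_j,\cdot,v_j)$ and $B=C_*N^{\eta/p}\sqrt{\log N}$. By Proposition~\ref{consist} and \eqref{zhang}, the numbers $e_0$, $\|F\|$ and $\|\hat F^0\|$ are at most $B$ if $C_*$ is large. We prove $e_k\le B2^{-k}$ by induction. The constants $C$ below do not depend on $C_*$.

\step{Bias.} By Theorem~\ref{weights}(i), the means of the averages telescope. For $k\ge k_0$, the mean of $\hat v^k_i(\X_i)$ over the randomness of the algorithm differs from $v_i(\X_i)$ by $(\cA(\bar F-F))_i$, where $\bar F_j(x)=\E\hat F_j^{k-k_0}(x)$. For $k<k_0$ the same holds with $\bar F=0$. In both cases, Lemma~\ref{exact} and the induction hypothesis bound the bias by $C\beta^{-1/2}B2^{k_0-k}$.

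\step{Statistical error.} For i.i.d.\ vectors $U^{(1)},\dots,U^{(M)}$, the von Bahr--Esseen inequality \cite{vBE} gives
\[
\E\Big|\frac1M\sum_{s\le M}U^{(s)}-\E U^{(1)}\Big|^p\le CM^{1-p}\,\E|U^{(1)}|^p .
\]
We apply it conditionally on $\X_i$. Note that $M_k^{1/p-1}\le2^{-(1+\eta)k}$.

By Theorem~\ref{weights}(ii) with $G=|\Phi^N|^p$, one copy of the first kind has $\|\cdot\|_*$-norm at most $CN^{\eta/p}\sqrt{\log N}$. Its average therefore contributes at most $B2^{-k}/2$ if $C_*$ is large.

For a copy of the second kind, apply Theorem~\ref{weights}(ii) to
\[
G_j(x)=\E|\hat F_j^l(x)-\hat F_j^{l-1}(x)|^p\le4N^2 .
\]
The recursive calls use fresh randomness, so the hypotheses of Lemma~\ref{volterra} hold with $S=C\sqrt{\log N}$ and $c_j=\E G_j(\X_j)+N^{-5}$. Since $S\beta^{-1/2}\le C$, one copy has $\|\cdot\|_*$-norm at most
\[
C\big(\|\hat F^l-\hat F^{l-1}\|+N^{\eta/p}N^{-5/2}\big)\le CB2^{-l}.
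\]
Here we used the induction hypothesis, the Lipschitz property of $f^N$ and $2^l\le2\sqrt N$. Adding up,
\[
e_k\le B2^{-k}\Big(\frac12+C\beta^{-1/2}2^{k_0}+C\sum_{s\ge k_0}2^{-\eta s}\Big).
\]
As $N\to\infty$, we have $k_0\to\infty$ and $\beta^{-1/2}2^{k_0}\to0$. The bracket is thus at most $1$ for large $N$.

\step{Number of copies.} The numbers $n_k$ of copies satisfy $n_{-1}=n_0=0$ and
\[
n_k\le M_k+\sum_{l=0}^{k-k_0}M_{k-l}(1+n_l+n_{l-1}).
\]
If the claimed bound holds below $k$, then $n_k\le2^{(\vartheta+\eta)k}\big(2+18\sum_{s\ge k_0}2^{-\eta s}\big)$. This is at most $4\cdot2^{(\vartheta+\eta)k}$ for large $N$.\qed

\section{Conclusion: Complexity and comparison with other schemes}\label{sec:concl}

We can now calibrate the algorithm. The error is measured in the same way as in \cite{BT}, by the maximum over time for $Y$ and the time integral for $Z$.

\begin{theorem}\label{main}
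Assume $\bf(A_X)$, $\bf(A_\Phi)$ and $\bf(A_f)$, and let $\delta>0$. There is a constant $C=C(d,q,T,L,\delta)$ with the following property. For every $\eps\in(0,1)$, one can choose $\eta$ and $N\le C\eps^{-2-\delta}$ such that the output of Algorithm~\ref{alg:ml} satisfies
\begin{equation}\label{goal}
\max_{i<N}\E|\hat y_i(\X_i)-Y_{t_i}|^2+\sum_{i<N}\E\int_{t_i}^{t_{i+1}}|\hat z_i(\X_i)-Z_t|^2dt\le\eps^2 .
\end{equation}
In particular, $\E|\hat y_0(x_0)-Y_0|^2\le\eps^2$. One evaluation of $(\hat y_i,\hat z_i)$ at any point uses at most $C\eps^{-2-\delta}$ evaluations of $f$ and $\Phi$, and at most $C\eps^{-6-\delta}$ operations in total.
\end{theorem}
\noindent{\bf Proof.} Put $V_i=(Y_{t_i},\bar Z_i)$ and $\Delta_i=\hat v_i^{k_*}(\X_i)-V_i$. Theorem~\ref{mlp} and Proposition~\ref{consist} give
\[
\max_i\E|\Delta^y_i|^p+h\sum_i\E|\Delta_i^z|^p\le CN^{2\eta-p/2}.
\]
For real $s$ and $s'$,
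\[
|\cT_{N^\eta}s-s'|^2\le2(2N^\eta)^{2-p}|s-s'|^p+2|\cT_{N^\eta}s'-s'|^2 .
\]
Apply this to each coordinate of $\hat v_i^{k_*}(\X_i)$ and $V_i$. By \eqref{zhang}, the $V_i$ have bounded moments of all orders, so the last term contributes at most $C/N$. Using \eqref{zhang} once more, the left side of \eqref{goal} is at most $CN^{4\eta-1}$.

Choose a sufficiently large power $N$ of $m$ with $N\le C\eps^{-2/(1-4\eta)}$ for which this bound is at most $\eps^2$. One evaluation generates at most $CN^{(\vartheta+\eta)/2}$ copies. Apart from its recursive calls, each copy needs at most two evaluations of $f$ or $\Phi$, and $CN^{2+\eta}$ other operations by Theorem~\ref{weights}. As $\eta\to0$ we have $\vartheta\to2$, so the two exponents of $1/\eps$ tend to $2$ and $6$. It remains to choose $\eta$ small in terms of $\delta$.\qed

\step{Optimality of the exponent 2.} Any randomized method that integrates Lipschitz functions on $[0,1]^d$ from $n$ values has worst-case root mean square error at least $c_d\,n^{-1/2-1/d}$, even for functions vanishing on the boundary \cite{Bakh}. With $f=0$ and $X=W$, every such integral is a value $Y_0$: take $\Phi$ to be the integrand divided by the Gaussian density. So every algorithm needs $c_d'\,\eps^{-2d/(d+2)}$ evaluations of $\Phi$. No exponent below $2$ is valid in all dimensions, even for linear equations.

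\step{Comparison.} The table lists total costs for drivers that depend on $Z$, omitting logarithms and constants that depend on $d$.
\begin{center}
\begin{tabular}{lll}
Method & Setting & Cost\\\hline
Multilevel regression \cite{BT} & further regularity and basis conditions & $\eps^{-4-2d}+\eps^{-8-d}$\\
Multilevel Picard \cite{NNW} & uniformly elliptic, $C^3$ coefficients & $\eps^{-4-\delta}$\\
Random level Picard \cite{BDFJK} & Brownian motion, smooth driver & $\eps^{-7}$\\
Algorithm \ref{alg:ml} & Lipschitz, any degeneracy & $\eps^{-6-\delta}$
\end{tabular}
\end{center}
Regression returns functions that are cheap to evaluate afterwards, whereas the other three costs are per evaluation. Evaluating Algorithm~\ref{alg:ml} at all $N$ times of a trajectory costs $O(\eps^{-8-\delta})$ after adjusting $\delta$, so the exponent is again independent of $d$.

The size of $m$ and the number of plans make our constants far too large for practical use. We do not know whether the exponent $6$ for the total cost can be lowered to $4$ or to $2$. Theorem~\ref{main} does show that neither degenerate noise nor a lack of smoothness forces the convergence rate for Lipschitz BSDEs to tend to zero as the dimension grows.

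\begin{thebibliography}{99}\small
\bibitem{AIS} J. Amendinger, P. Imkeller, M. Schweizer. Additional logarithmic utility of an insider. \emph{Stochastic Process. Appl.} 75 (1998).
\bibitem{ADH} C. Andrieu, A. Doucet, R. Holenstein. Particle Markov chain Monte Carlo methods. \emph{J. R. Stat. Soc. B} 72 (2010).
\bibitem{vBE} B. von Bahr, C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36 (1965).
\bibitem{Bakh} N. S. Bakhvalov. On the approximate calculation of multiple integrals (1959). English translation: \emph{J. Complexity} 31 (2015).
\bibitem{BT} D. Becherer, P. Turkedjiev. Multilevel approximation of backward stochastic differential equations. arXiv:1412.3140.
\bibitem{BM} C. Bender, S. Meyer. A segment-wise dynamic programming algorithm for BSDEs. arXiv:2307.06890.
\bibitem{BDFJK} T. Beretti, T. Do, A. Fern\'andez-Hern\'andez, A. Jentzen, B. Kuckuck. Polynomial tractability through nonlinear Monte Carlo: Gradient dependent semilinear heat equations can be solved without the curse of dimensionality. arXiv:2612.44687.
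\bibitem{BoTo} B. Bouchard, N. Touzi. Discrete-time approximation and Monte-Carlo simulation of backward stochastic differential equations. \emph{Stochastic Process. Appl.} 111 (2004).
\bibitem{EHJK} W. E, M. Hutzenthaler, A. Jentzen, T. Kruse. Multilevel Picard iterations for solving smooth semilinear parabolic heat equations. \emph{Partial Differ. Equ. Appl.} 2 (2021).
\bibitem{Fol} H. F\"ollmer. An entropy approach to the time reversal of diffusion processes. \emph{Lect. Notes Control Inf. Sci.} 69, Springer, 1985.
\bibitem{FLLL} E. Fourni\'e, J.-M. Lasry, J. Lebuchoux, P.-L. Lions. Applications of Malliavin calculus to Monte-Carlo methods in finance II. \emph{Finance Stoch.} 5 (2001).
\bibitem{Giles} M. B. Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56 (2008).
\bibitem{GT} E. Gobet, P. Turkedjiev. Linear regression MDP scheme for discrete backward stochastic differential equations under general conditions. \emph{Math. Comp.} 85 (2016).
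\bibitem{Hein} S. Heinrich. Multilevel Monte Carlo methods. \emph{Lecture Notes in Comput. Sci.} 2179, Springer, 2001.
\bibitem{HJK} M. Hutzenthaler, A. Jentzen, T. Kruse. Overcoming the curse of dimensionality in the numerical approximation of parabolic partial differential equations with gradient-dependent nonlinearities. \emph{Found. Comput. Math.} 22 (2022).
\bibitem{HJKN} M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen. Multilevel Picard approximations for high-dimensional semilinear second-order PDEs with Lipschitz nonlinearities. arXiv:2009.02484.
\bibitem{HJKNW} M. Hutzenthaler, A. Jentzen, T. Kruse, T. A. Nguyen, P. von Wurstemberger. Overcoming the curse of dimensionality in the numerical approximation of semilinear parabolic partial differential equations. \emph{Proc. R. Soc. A} 476 (2020).
\bibitem{Joux} A. Joux. Multicollisions in iterated hash functions. Application to cascaded constructions. \emph{CRYPTO 2004}, Lecture Notes in Comput. Sci. 3152, 306--316.
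\bibitem{KV} C. Kipnis, S. R. S. Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986).
\bibitem{LGW} J.-P. Lemor, E. Gobet, X. Warin. Rate of convergence of an empirical regression method for solving generalized backward stochastic differential equations. \emph{Bernoulli} 12 (2006).
\bibitem{Neal} R. M. Neal. Markov chain sampling for non-linear state space models using embedded hidden Markov models. Technical report, University of Toronto, 2003.
\bibitem{NNW} A. Neufeld, T. A. Nguyen, S. Wu. Multilevel Picard approximations overcome the curse of dimensionality in the numerical approximation of general semilinear PDEs with gradient-dependent nonlinearities. arXiv:2311.11579.
\bibitem{WZ} F.-Y. Wang, X.-C. Zhang. Derivative formula and applications for degenerate diffusion semigroups. arXiv:1107.0096.
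\bibitem{Zh04} J. Zhang. A numerical scheme for BSDEs. \emph{Ann. Appl. Probab.} 14 (2004), 459--488.
\bibitem{Zh17} J. Zhang. \emph{Backward Stochastic Differential Equations: From Linear to Fully Nonlinear Theory}. Springer, 2017.
\end{thebibliography}

\end{document}
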